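\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,natbib}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Rediscovery on Random Landscapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A searcher pays a cost $c$ for each design she tests on a rugged landscape, modeled as a Gaussian field with $d$ attributes and roughness exponent $H\in(0,1)$. We ask what it is worth to know the best attainable quality but not its location. With this knowledge, the optimal loss from search costs and forgone quality is of order $c\ln(1/c)$, for every $d$ and $H$. One policy attains this order on all such landscapes without knowing which it faces. It looks near its last success, widens the search after each failure, and stops at a threshold. If the best quality is known only to within $\eta\in[c,1]$, the optimal loss is of order $c\,[\ln(1/c)+\ln^{1+d/(2H)}(\eta/c)]$. Rediscovery is therefore cheaper than discovery by an unbounded factor, provided the benchmark is precise.
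\end{abstract}

\section{Introduction}

A laboratory that announces how well its new design performs gives away a number and keeps the design. Its rivals learn nothing about where to look. Yet it is often said that the hard part is now over, because they know that the thing can be done.

\citet{banchio2025} call the rivals' problem \emph{rediscovery}. They solve it exactly for a searcher who faces a Lipschitz landscape on a line and maximizes her worst-case payoff. Their explanation of why rediscovery is easy is procedural: the optimal policy is much simpler than those found by \citet{malladi2025} for original discovery.

Two questions remain. Is rediscovery also much \emph{cheaper} than discovery, and by how much? And does a simple procedure still work on the landscapes that motivate this literature \citep{levinthal1997,callander2011}? Those landscapes are random and have many local peaks. They may have many attributes, and the searcher may not know how rugged they are. We answer both questions for small search costs, up to constant factors.

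\paragraph{Model and Results}
Designs are points of a $d$-dimensional cube, and quality is a Gaussian field with roughness exponent $H\in(0,1)$. Brownian motion is the case $d=1$, $H=1/2$. A forward-looking searcher tests any designs she likes at a cost of $c$ each, and then adopts the best. Her \emph{loss} is her expected search cost plus the expected quality she leaves undiscovered.

First, if she knows the highest attainable quality, her optimal loss is of order $c\ln(1/c)$. This is the order of binary search. Dimension and roughness affect only the constant.

Second, one policy attains this order on every landscape in the class, and it makes no use of the prior. It searches around its last success and widens the search each time it fails. Each success raises its aspiration. It stops at a threshold and takes its last discovery. A searcher who knows the prior exactly can improve on it by at most a constant factor.

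Third, we determine how precise the benchmark must be. If it lies within $\eta$ of the highest quality, with $c\le\eta\le1$, the optimal loss is of order
\[
c\,\big[\ln(1/c)+\ln^{1+d/(2H)}(\eta/c)\big].
\]
Having no benchmark has the same order as $\eta=1$. So an exact benchmark divides the loss by a factor of order $\ln^{d/(2H)}(1/c)$. Its value grows with the number of attributes and with ruggedness.

The reason is that a benchmark exposes mistakes. A searcher who has climbed the wrong peak sees her progress stall below a level she knows to be attainable. She can afford to guess and to correct herself later. Without a benchmark the wrong peak looks like the right one, and she must rule out the alternatives with high confidence at every scale.

\paragraph{Related Literature}
Ordered search with independent items was solved by \citet{weitzman1979}. Work on Brownian landscapes has obtained tractability from short-lived searchers \citep{callander2011,garfagnini2016} or from contiguous search \citep{urgun2025,wong2025}. \citet{malladi2026} partially characterize forward-looking search on a random walk. \citet{malladi2025} and \citet{banchio2025} use a worst-case objective. We keep a prior, a long-lived searcher and a free choice of location, and we give up exact optimality for optimality up to constants.

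Maximizing a Brownian path by sequential evaluation goes back to \citet{kushner1964}. When the maximum is unknown, \citet{calvin2007} shows that the mean error after $n$ evaluations is at least of order $\exp(-Cn/\ln n)$. \citet{calvin2017} attain every polynomial rate, and \citet{grill2018} reach accuracy $\varepsilon$ with $O(\ln^2(1/\varepsilon))$ expected evaluations. We show that $O(\ln(1/\varepsilon))$ expected evaluations suffice when the maximum is known. We know of no earlier bound of this order, even for Brownian motion. Our contribution is the effect of the benchmark. The case without one is included as a yardstick, and the procedure we use for it is a branch-and-bound scheme like that of \citet{grill2018}.

A known optimal value helps in convex optimization \citep{polyak1969} and in bandit problems \citep{bubeck2013}. \citet{nguyen2020} propose Bayesian optimization methods that exploit it. \citet{bachoc2021} study the cost of certifying an answer in Lipschitz optimization.

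The ingredients of our policy are familiar. Ranking cells within each level of a tree, to avoid knowing the smoothness, follows \citet{munos2011} and \citet{bartlett2019}. Widening after failure is the principle of variable neighborhood search \citep{mladenovic1997}. Backtracking removes a logarithmic factor from noisy binary search in \citet{feige1994}. Our proofs repeatedly condition on all but one Gaussian coordinate, a classical device \citep[e.g.,][]{kim1990}.

\section{Model}\label{sec:model}

Items are points of $S=[0,1]^d$, and $|\cdot|$ is the maximum norm. Item $x$ has quality $q(x)$, where the \emph{landscape} $q$ is a continuous Gaussian field. Let $M=\max_S q$. The \emph{gap} of item $x$ is $R(x)=M-q(x)$.

A \emph{cell of level} $h\ge0$ is a closed dyadic cube in $S$ of side $2^{-h}$. It has $2^d$ children of level $h+1$. For a level-$h$ cell $I$ with center $o_I$, let
\[
2I=\{x\in S:|x-o_I|<2^{-h}\}.
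\]
An item lies in $2I$ for at most $2^d$ cells $I$ of a given level. Fix a smooth $\psi:\mathbb R^d\to[0,1]$ that equals $1$ when $|x|\le1/2$ and $0$ when $|x|\ge1$. The \emph{bump} $\psi_I(x)=\psi(2^h(x-o_I))$ equals $1$ on $I$ and vanishes on $S\setminus 2I$.

\begin{assumption}\label{as:main}
There are $H\in(0,1)$ and $A\ge1$ such that, with $\delta_h=2^{-hH}$:
\begin{enumerate}[(i)]
\item $q=\mu+\sum_{j\ge0}q_j$ in mean square at each item. Here $\mu$ is deterministic and $A$-Lipschitz, and the $q_j$ are independent centered Gaussian fields with standard deviations
\[
\sd\big(q_j(x)\big)\le A\delta_j,\qquad \sd\big(q_j(x)-q_j(x')\big)\le A\delta_j2^j|x-x'|.
\]
\item For every level-$h$ cell $I$, let $\phi_I=\delta_h\psi_I/A$. Then the kernel $\Cov(q(x),q(x'))-\phi_I(x)\phi_I(x')$ is positive semidefinite.
\end{enumerate}
\end{assumption}

Part (i) says that the landscape is built from independent layers, and that features of width $2^{-j}$ have height at most of order $\delta_j$. Part (ii) says that every cell can hold a surprise of that size. It is equivalent to a representation, in law,
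\begin{equation}\label{eq:bump}
q=q'+Z\phi_I,
\end{equation}
where $Z$ is standard normal and independent of the continuous Gaussian field $q'$. A smaller $H$ means a more rugged landscape.

\begin{proposition}\label{prop:examples}
For every $d\ge1$ and $H\in(0,1)$, Assumption~\ref{as:main} holds for the stationary Mat\'ern field of smoothness $H$. It also holds for L\'evy's fractional Brownian field of index $H$ plus an independent standard normal constant. Any Lipschitz mean may be added.
\end{proposition}

Proofs not given in the text are in Appendix~\ref{app}. The added constant is immaterial. It changes the optimal loss defined below by at most $c$, since the agent can learn it by searching the origin, or simulate it if it is absent. So our results cover Brownian motion with drift, started at zero.

\subsection{Benchmarks and Payoffs}

Before searching, the agent observes a \emph{benchmark}
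\[
y=M-\eta U,
\]
where $U$ is uniform on $[0,1]$ and independent of $q$. One may think of $y$ as the quality a predecessor achieved. The \emph{slack} $\eta\in[0,\infty]$ is known. \emph{Rediscovery} is the case $\eta=0$. \emph{Discovery} is the case $\eta=\infty$, by which we mean that no benchmark is observed.

Searching item $x$ costs $c$ and reveals $q(x)$. After $N\ge1$ searches the agent stops and adopts the best item found, whose quality is $z^*$. Her payoff is $z^*-cN$.

\subsection{Policies and Objective}

A \emph{policy} $\sigma$ maps the benchmark, the past searches and an independent randomization device, measurably, to the next item or to the decision to stop. It must stop almost surely. Maximizing expected payoff is the same as minimizing the \emph{loss}
\[
L(\sigma)=\E[M-z^*]+c\,\E[N].
\]
Let $\ell(c,\eta)=\inf_\sigma L(\sigma)$, and write $K=\ln(1/c)$.

Throughout, $C$ and $\kappa$ are positive constants that depend only on $(d,H,A)$ and may change between occurrences. A constant $C_p$ may also depend on $p$. We assume that $c$ is below a threshold that depends only on $(d,H,A)$.

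\section{An Order-Optimal Search Policy}

\subsection{Simple Policies}

The first two properties below adapt those of \citet{banchio2025}.

\begin{definition}
A policy is a \emph{threshold policy} if it stops exactly when a search reaches a quality fixed before that search. It \emph{ignores past discoveries} if it always adopts the last item searched.
\end{definition}

\begin{definition}
A policy is \emph{detail-free} if it is specified without reference to the law of $q$.
\end{definition}

A detail-free policy may use $d$, $c$ and $y$. It may not use the roughness, volatility or trend of the landscape.

\subsection{Main Result}

\begin{theorem}\label{thm:main}
For each $d$ and $c$ there is a detail-free threshold policy $\sigma$ that ignores past discoveries and has the following property. On every landscape satisfying Assumption~\ref{as:main}, and for every slack $\eta\in[0,c]$,
\[
\kappa\,c\ln(1/c)\ \le\ \ell(c,\eta)\ \le\ L(\sigma)\ \le\ C\,c\ln(1/c).
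\]
Moreover, $\sigma$ adopts an item with gap at most $2c$ almost surely, and $\E[N^p]\le C_p\ln^p(1/c)$ for every $p\ge1$.
\end{theorem}

We now construct the policy. Draw a \emph{representative} $x_I$ uniformly from each cell $I$, independently across cells. To \emph{test} $I$ is to search $x_I$. The \emph{deficit} of $I$ is $r(I)=y-q(x_I)$. We charge for a test even if the cell was tested before.

\begin{definition}
Let $I$ be a cell of level $h$, let $b\ge1$ be an integer, and put $h'=\max\{h-b,0\}$. A \emph{probe with anchor $I$ and effort $b$} starts with the level-$h'$ cells within distance $2^{1-h'}$ of $I$. At each level from $h'$ to $h+b$ it tests the current cells, keeps the $b$ best, and replaces them with their children.
\end{definition}

A probe starts with at most $7^d$ cells, so it makes at most $Cb^2$ searches. Greater effort makes it start farther out, follow more leads, and go deeper.

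\begin{definition}\label{def:policy}
The \emph{widening policy} $\sigma_\varepsilon$ with tolerance $\varepsilon\in(0,1)$ proceeds in rounds $k=0,1,2,\dots$, with first anchor $I_0=S$. Round $k$ has two steps.
\begin{enumerate}
\item \emph{Widen.} Run probes with anchor $I_k$ and efforts $1,2,3,\dots$, until some tested cell has deficit at most $2^{-k-1}$.
\item \emph{Re-anchor.} Start at that cell. If it has a parent, test the parent. If the parent's deficit is at most $2^{-k}$, move to the parent and repeat. The cell at which this ends is $I_{k+1}$.
\end{enumerate}
The policy stops as soon as any search reveals a quality of at least $y-\varepsilon$.
\end{definition}

The second step finds the scale at which the current deficit is typical of local variation in quality. It is what spares the agent from knowing $H$. By construction $\sigma_\varepsilon$ is detail-free, is a threshold policy, and ignores past discoveries. The policy in Theorem~\ref{thm:main} is $\sigma_c$.

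Our second result covers benchmarks of every precision. Let
\[
\bar\eta=\min\{\eta,1\},\qquad \Lambda=\max\{\ln(\bar\eta/c),0\},
\]
with $\Lambda=0$ when $\eta=0$.

\begin{theorem}\label{thm:slack}
Under Assumption~\ref{as:main}, for every $\eta\in[0,\infty]$,
\[
\kappa\,c\,\big[K+\Lambda^{1+d/(2H)}\big]\ \le\ \ell(c,\eta)\ \le\ C\,c\,\big[K+\Lambda^{1+d/(2H)}\big].
\]
In particular, $\ell(c,\infty)/\ell(c,0)$ is of order $\ln^{d/(2H)}(1/c)$.
\end{theorem}

\subsection{Discussion}

The widening policy resembles the \emph{problemistic search} of \citet{cyert1963}. Their firms search while performance falls short of an aspiration. They look first near their current practice, and farther away only when that fails. Theorem~\ref{thm:main} shows that such a rule is optimal up to a constant when the aspiration is the best attainable quality. The firm needs no model of its environment to follow it.

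Several conclusions of \citet{banchio2025} reappear here. Stopping is governed by a threshold, recall goes unused, and failure never lowers the aspiration. Unlike their policy, ours is not directional. It often returns to regions it has passed over.

Theorem~\ref{thm:slack} bears on what an innovator can safely disclose. If $\eta=c^\alpha$ for a fixed $\alpha<1$, a follower's loss has the same order as with no announcement at all. It falls to the order of rediscovery exactly when $\Lambda=O(K^{2H/(2H+d)})$. Only an announcement that nearly pins down the best quality changes the order of the follower's loss.

\section{Analysis of a Single Round}

We show that halving the deficit takes a bounded expected number of searches, however small the deficit already is. Three risks stand in the way. For a cell $I$, write
\[
R(I)=\min_{x\in I}R(x),\qquad \osc(I)=\max_Iq-\min_Iq .
\]

\subsection{Crowding Risk}

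Many cells might look as promising as the one containing the best item. Let $n_h(u)$ be the number of level-$h$ cells with $R(I)\le u\delta_h$.

\begin{lemma}\label{lem:crowd}
For all $h\ge0$, $u\ge1$ and integers $p\ge1$, we have $\E[n_h(u)^p]\le C_p\,u^{pd/H}$.
\end{lemma}

The bound does not depend on $h$. Intuitively, a modest local surprise would lift a contending cell to the top, and only one location can be at the top. This reasoning misses cells that contend only because they have already had a large surprise. The proof bounds their number by a small fraction of the very quantity being estimated.

\subsection{Sampling Risk}

A good cell might have a poor representative. Among all cells of a fine level, some vary far more than is typical. The next lemma says that those near the top are unlikely to.

\begin{lemma}\label{lem:sample}
Let $h\ge0$, $u\ge1$ and $v\ge0$. The probability that some level-$h$ cell has $R(I)\le u\delta_h$ and $\osc(I)>v\delta_h$ is at most $Cu^{d/H}e^{-v^2/C}$.
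\end{lemma}

\subsection{Decoy Risk}

The agent might be climbing a peak that is almost the highest but lies far from the best item.

\begin{lemma}\label{lem:decoy}
Almost surely $q$ has a unique maximizer $\theta$. For $h\ge0$ and $s>0$, the probability that some item $x$ has $R(x)\le s\delta_h$ and $|x-\theta|\ge2^{1-h}$ is at most $Cs$.
\end{lemma}

So a decoy that forces the agent back by $b$ levels has probability exponentially small in $b$. Escaping it costs only a polynomial in $b$.

\subsection{The Cost of a Round}

Fix nested cells $I_0^*\supset I_1^*\supset\cdots$ containing $\theta$, with $I_h^*$ of level $h$. Let $N_k$ be the number of searches that $\sigma_\varepsilon$ makes in round $k$, or zero if that round is never reached.

\begin{lemma}\label{lem:round}
If $M-\varepsilon\le y\le M$, then $\E[N_k^p]\le C_p$ for all $k\ge0$ and $p\ge1$.
\end{lemma}

\begin{proof}
Let $h_k=\lceil k/H\rceil$, so that $\delta_{h_k}\le2^{-k}\le2\delta_{h_k}$. Let $T=\{x:R(x)\le2^{2-k}\}$. Gaps on $T$ are at most $8\delta_{h_k}$. For an integer $b\ge1$, let $\mathcal E(b)$ be the event that all of the following hold.
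\begin{enumerate}[(E1)]
\item No cell of level at most $h_k-b$ has its representative in $T$.
\item Every cell of level $h_k+b$ that meets $T$ has $\osc(I)\le2^{-k-1}$. The same then holds at all finer levels.
\item Every item of $T$ is within $2^{1-\max\{h_k-b,0\}}$ of $\theta$.
\item At each level $h$ with $|h-h_k|\le3b$, at most $b$ cells have a representative at least as good as that of $I_h^*$.
\end{enumerate}

\emph{Step 1: $\mathcal E(b)$ is likely.} The volume of $T$ is at most $2^{-h_kd}n_{h_k}(8)$, and representatives are uniform and independent of $q$. By Lemma~\ref{lem:crowd}, (E1) fails with probability at most $C\sum_{h\le h_k-b}2^{(h-h_k)d}\le C2^{-bd}$.

For (E2), apply Lemma~\ref{lem:sample} at level $h_k+b$ with $u=8\cdot2^{bH}$ and $v=2^{bH}/2$. The failure probability is at most $C2^{bd}\exp(-4^{bH}/C)$.

Condition (E3) is automatic if $h_k<b$. Otherwise, by Lemma~\ref{lem:decoy} at level $h_k-b$, it fails with probability at most $C2^{-bH}$.

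For (E4), put $u=b^{H/(2d)}$. The condition holds at level $h$ if $\osc(I_h^*)\le u\delta_h$ and $n_h(u)\le b$. By Lemmas~\ref{lem:crowd} and~\ref{lem:sample}, this fails with probability at most $Ce^{-u^2/C}+C_pb^{-p/2}$ for every integer $p$. There are at most $6b+1$ levels to consider.

Altogether, $\Prb(\mathcal E(b)^c)\le C_pb^{-p}$ for every $p$.

\emph{Step 2: on $\mathcal E(b)$ the anchor is at nearly the right level.} Suppose round $k$ is reached. Then $\varepsilon<2^{-k}$, since otherwise the policy would have stopped. So every item of quality at least $y-2^{1-k}$ lies in $T$.

Let $h$ be the level of $I_k$. We claim that $|h-h_k|\le b$. This is clear for $k=0$. For $k\ge1$, the previous round ensures three things:
\begin{itemize}
\item $r(I_k)\le2^{1-k}$;
\item $I_k$ contains an item of quality at least $y-2^{-k}$;
\item the parent of $I_k$, if there is one, has deficit above $2^{1-k}$.
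\end{itemize}
The first fact and (E1) give $h>h_k-b$. If $h>h_k+b$, the second fact and (E2) would bound the parent's deficit by $2^{-k}+2^{-k-1}$, contradicting the third.

\emph{Step 3: on $\mathcal E(b)$ the round is short.} Consider the probe with effort $2b$. By Step 2, it starts at a level $h'\le\max\{h_k-b,0\}$, passes through level $h_k+b$, and stays within $3b$ levels of $h_k$.

Its starting cells include $I_{h'}^*$. For $k=0$ this is because $h'=0$. For $k\ge1$ it follows from (E3), because $I_k$ meets $T$. By (E4), the probe then keeps the cell $I_j^*$ at each level $j$ it visits. Since $y\le M$, (E2) gives $r(I^*_{h_k+b})\le2^{-k-1}$. So widening ends with effort at most $2b$, after at most $Cb^3$ searches.

Re-anchoring starts at a level no greater than $h_k+3b$. It moves only to cells whose representatives lie in $T$, so by (E1) it makes at most $4b+1$ searches.

Thus $N_k\le Cb^3$ on $\mathcal E(b)$, and Step 1 bounds every moment of $N_k$.
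\end{proof}

This proof uses Assumption~\ref{as:main} only through Lemmas~\ref{lem:crowd}--\ref{lem:decoy}. It applies to any continuous random landscape, Gaussian or not, that satisfies their conclusions.

\section{Proof of the General Results}

Lemma~\ref{lem:round} gives the upper bound for rediscovery. Round $k$ is reached only if $2^{-k}>\varepsilon$. So if $\eta\le\varepsilon$, Minkowski's inequality shows that $\sigma_\varepsilon$ satisfies
\begin{equation}\label{eq:upper}
M-z^*\le2\varepsilon,\qquad \E[N^p]^{1/p}\le C_p\big(1+\ln(1/\varepsilon)\big).
\end{equation}

For the lower bounds we count searches by their distance from the best item. Define the \emph{ring}
\[
\mathcal R_h=\{x\in S:2^{-h-4}\le|x-\theta|\le2^{1-h}\}.
\]
Each item lies in at most six rings. The next lemma says that even an agent who knows $M$ cannot reliably skip a ring.

\begin{lemma}\label{lem:skip}
Let $\eta=0$, and suppose a policy has $\Prb(M-z^*\le\sqrt c)\ge3/4$. For every $h$ with $\delta_h\ge c^{1/4}$, the policy searches in $\mathcal R_h$ with probability at least $\kappa$.
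\end{lemma}

To see the idea, consider her first search in the neighborhood of $I_h^*$. Inside that neighborhood we can lower the peak and raise another to exactly the same height. The new landscape is comparably likely. It has the same benchmark and agrees with everything she has seen, so she searches the same item. That item cannot be very close to both peaks.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The claims about $\sigma_c$ follow from \eqref{eq:upper}. An agent who knows $M$ can simulate a benchmark of any slack, so $\ell(c,\eta)\ge\ell(c,0)$. Take any policy for $\eta=0$. If it violates the hypothesis of Lemma~\ref{lem:skip}, its loss is at least $\sqrt c/4\ge\kappa cK$. Otherwise the lemma applies to at least $\kappa K$ levels, and summing over them gives $\E[N]\ge\kappa K$.
\end{proof}

With slack, reaching the benchmark no longer shows that the agent is done. About $\Lambda$ scales remain to be checked, each with an error probability exponentially small in $\Lambda$. This means ruling out surprises of about $\sqrt\Lambda$ standard deviations, which takes about $\Lambda^{d/(2H)}$ searches per scale. The next two lemmas make this precise.

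\begin{lemma}\label{lem:enough}
If $\Lambda\ge1$, then $\ell(c,\eta)\le Cc\,[K+\Lambda^{1+d/(2H)}]$.
\end{lemma}

\begin{lemma}\label{lem:needed}
There is a constant $\Lambda_0$ with the following property. Suppose $\Lambda\ge\Lambda_0$ and a policy has $\E[M-z^*]\le c\Lambda^{1+d/(2H)}$. For every $h$ with $\bar\eta e^{-\Lambda/2}\le\delta_h\le\bar\eta e^{-\Lambda/4}$, the expected number of searches in $\mathcal R_h$ is at least $\kappa\Lambda^{d/(2H)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:slack}]
If $\Lambda<1$, then $\eta<3c$, and the upper bound follows from \eqref{eq:upper} with $\varepsilon=3c$. Otherwise it is Lemma~\ref{lem:enough}.

We showed above that $\ell(c,\eta)\ge\kappa cK$ for every $\eta$. This suffices when $\Lambda$ is bounded. When $\Lambda$ is large, a policy either violates the hypothesis of Lemma~\ref{lem:needed} or satisfies its conclusion for at least $\kappa\Lambda$ levels. In both cases its loss is at least $\kappa c\Lambda^{1+d/(2H)}$. The larger of the two lower bounds is at least their average.
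\end{proof}

\section{Conclusion}

A rival's announcement contains no directions, but it lets a follower recognize her own mistakes. On a rugged landscape this brings the cost of search down to the order of binary search. It also removes the need to know how rugged the landscape is.

Our bounds are sharp only up to constants. We do not identify an exactly optimal policy or the leading constant, even for Brownian motion, and the constant for the widening policy grows at least exponentially with $d$. We have also assumed that the benchmark is attainable. An innovator who expects followers to search in this way may wish to exaggerate, and a follower who suspects it must decide when to stop believing the announcement. That strategic problem is open.

\appendix
\section{Proofs}\label{app}

We write $\varphi$ for the standard normal density and $\lambda$ for Lebesgue measure on $\mathbb R$. Representations such as \eqref{eq:bump} may use a different probability space for each cell. This is harmless, because we only add up probabilities and expectations across cells.

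\subsection*{Proof of Proposition~\ref{prop:examples}}

Put $\chi=0$ for the Mat\'ern field and $\chi=1$ for the fractional Brownian field plus a constant. For any finite family of weights $t_j$ and items $x_j$, the spectral representation gives
\[
\operatorname{Var}\Big(\sum_jt_jq(x_j)\Big)=\chi\Big(\sum_jt_j\Big)^2+\int\Big|\sum_jt_j(e^{\mathrm i\omega\cdot x_j}-\chi)\Big|^2f(\omega)\,d\omega .
\]
The density $f$ is a multiple of $(\rho^2+\|\omega\|_2^2)^{-H-d/2}$, with $\rho>0$ in the first case and $\rho=0$ in the second. Constants in this proof may depend on the parameters of $f$.

For $j\ge1$, let $q_j$ be the part of the field with frequencies $2^{j-1}\le|\omega|<2^j$. Let $q_0$ consist of the lower frequencies and the added constant. These fields are independent. On the $j$th shell, $\int f\le C\delta_j^2$ and $\int|\omega|^2f\le C4^j\delta_j^2$. On $\{|\omega|<1\}$, the function $|\omega|^2f$ is integrable, and so is $f$ when $\chi=0$. This proves (i).

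By Fourier inversion,
\[
\sum_jt_j\psi_I(x_j)=\chi\psi_I(0)\sum_jt_j+(2\pi)^{-d}\int\hat\psi_I(\omega)\sum_jt_j(e^{\mathrm i\omega\cdot x_j}-\chi)\,d\omega .
\]
By Cauchy--Schwarz, the square of this is at most $(1+\int|\hat\psi_I|^2/f)$ times the variance above. For $I$ of level $h$, we have $|\hat\psi_I(\omega)|=2^{-hd}|\hat\psi(2^{-h}\omega)|$. Also $1/f\le C(1+|\omega|)^{d+2H}$. Hence $\int|\hat\psi_I|^2/f\le C\delta_h^{-2}$, which proves (ii) for large $A$. \qed

\subsection*{A resampling inequality}

\begin{lemma}\label{lem:resample}
Let $I$ be a level-$h$ cell. Suppose $q=q'+Z\phi$, where $Z$ is standard normal and independent of $q'$, and $\phi$ is deterministic and continuous with $\sup|\phi|\le\beta\delta_h$. For $u\ge1$ and an integer $p\ge0$, put $F(u)=\one\{R(I)\le u\delta_h\}\,n_h(u)^p$. Then for every integer $w\ge0$,
\[
\E\big[F(u);\,|Z|\ge w\big]\le2\sum_{m\ge w}e^{-m^2/2}\,\E\big[F\big(u+2\beta(m+2)\big)\big].
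\]
\end{lemma}

\begin{proof}
Fix $q'$. If $m\le|z|\le m+1$ and $|z'|\le1$, the landscapes $q'+z\phi$ and $q'+z'\phi$ differ by at most $(m+2)\beta\delta_h$. So their gaps differ by at most twice that. Hence $F(u)$ at $z$ is at most $F(u+2\beta(m+2))$ at $z'$. Now use $\Prb(m\le|Z|\le m+1)\le e^{-m^2/2}$ and $\Prb(|Z|\le1)\ge1/2$, and average over $q'$.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:crowd}}

Let $a_p(h)=\max_{h'\le h}\E[n_{h'}(1)^p]$, which is finite. Given $u\ge1$, put $l=\lceil\log_2(u)/H\rceil$. If $h\ge l$, each cell counted by $n_h(u)$ has an ancestor counted by $n_{h-l}(1)$, so $n_h(u)\le2^{ld}n_{h-l}(1)$. If $h<l$, then $n_h(u)\le2^{ld}=2^{ld}n_0(1)$. Therefore
\begin{equation}\label{eq:doubling}
\E[n_h(u)^p]\le2^{dp}u^{pd/H}a_p(h).
\end{equation}
It remains to bound $a_p(h)$ uniformly in $h$. We use induction on $p$, starting from $a_0=1$.

Write $n_h(1)^p=\sum_IF_I$, where $F_I=\one\{R(I)\le\delta_h\}\,n_h(1)^{p-1}$ and $I$ ranges over level-$h$ cells. For each $I$, use the representation \eqref{eq:bump} and call its coefficient $Z_I$.

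\emph{Large coefficients.} By Lemma~\ref{lem:resample} with $\beta=1$, and then \eqref{eq:doubling},
\[
\sum_I\E\big[F_I;\,|Z_I|\ge w\big]\le2\sum_{m\ge w}e^{-m^2/2}\,\E[n_h(2m+5)^p]\le\tfrac12a_p(h),
\]
once the integer $w$ is large enough. The choice of $w$ depends only on $(p,d,H)$.

\emph{Small coefficients.} Fix $q'$, and suppose $F_I>0$ when $Z_I=z$, for some $|z|\le w$. Replace $z$ by any $z'\in[w+2A,w+2A+1]$. This raises the landscape on $I$ by at least $2\delta_h$ and leaves it unchanged outside $2I$. So all maximizers now lie in $2I$. Gaps change by at most $(u_0-1)\delta_h$, where $u_0$ depends only on $w$ and $A$. Hence $n_h(1)$ at $z$ is at most $n_h(u_0)$ at $z'$. The interval of values $z'$ has a fixed positive probability, so
\[
\E\big[F_I;\,|Z_I|<w\big]\le C_p\,\E\big[\one\{\text{all maximizers lie in }2I\}\,n_h(u_0)^{p-1}\big].
\]
The indicator equals one for at most $2^d$ cells. By \eqref{eq:doubling} and the induction hypothesis, the sum over $I$ is at most $C_p$.

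Thus $\E[n_h(1)^p]\le\frac12a_p(h)+C_p$ for every $h$. Since $a_p$ is nondecreasing, $a_p(h)\le\frac12a_p(h)+C_p$, and so $a_p(h)\le2C_p$. \qed

\medskip
We record a consequence. Suppose that for each level-$h$ cell $I$ we have a coefficient $Z_I$ as in Lemma~\ref{lem:resample}, with a common $\beta$. That lemma with $p=0$, together with Lemma~\ref{lem:crowd}, gives for all $u\ge1$ and real $w\ge0$
\begin{equation}\label{eq:tail}
\sum_I\Prb\big(R(I)\le u\delta_h,\ |Z_I|\ge w\big)\le C(u+\beta)^{d/H}e^{-w^2/3}.
\end{equation}

\subsection*{Proof of Lemma~\ref{lem:sample}}

For a cell $Q$ of level $i\ge1$ with parent $Q^-$, let $D_{Q,j}=q_j(o_Q)-q_j(o_{Q^-})$. Put $\gamma=\min\{H,1-H\}$. Assumption~\ref{as:main}(i) gives
\[
\sd(D_{Q,j})\le2A\delta_i2^{-\gamma|j-i|}.
\]
Let $Z_{Q,j}=D_{Q,j}/\sd(D_{Q,j})$, omitting terms with zero variance. Gaussian regression gives $q=q'+Z_{Q,j}\phi$, with $q'$ independent of $Z_{Q,j}$. Because the layers are independent, $\phi(x)=\Cov(q_j(x),Z_{Q,j})$. Hence $\sup|\phi|\le A\delta_j$, which is at most $A2^{|j-i|}\delta_h$ when $i>h$.

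For $i>h$ and $j\ge0$, put $t=(i-h)+|j-i|$. Let $w\ge0$. Call a level-$h$ cell $I$ \emph{bad} if $R(I)\le u\delta_h$ and $|Z_{Q,j}|\ge w+t$ for some such pair $(i,j)$ and some level-$i$ cell $Q\subset I$.

For a given pair $(i,j)$, apply \eqref{eq:tail} to each of the $2^{(i-h)d}$ positions of $Q$ inside $I$. Each value of $t\ge1$ arises from at most $2t$ pairs. So the probability that some cell is bad is at most
\[
C\sum_{t\ge1}t\,u^{d/H}2^{td/H}e^{-(w+t)^2/3}\le Cu^{d/H}e^{-w^2/3}.
\]

Now let $I$ satisfy $R(I)\le u\delta_h$ and not be bad, and let $x\in I$. Telescope along nested cells shrinking to $x$. By continuity of $q$,
\[
|q(x)-q(o_I)|\le A2^{-h}+\sum_{i>h}\sum_{j\ge0}2A\delta_i2^{-\gamma|j-i|}\big(w+(i-h)+|j-i|\big)\le C(1+w)\delta_h .
\]
So $\osc(I)\le C(1+w)\delta_h$. For large $v$, choose $w$ to make this bound equal to $v\delta_h$. For bounded $v$ the lemma holds after enlarging $C$. \qed

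\subsection*{Proof of Lemma~\ref{lem:decoy}}

Suppose that some maximizer and some item with gap at most $s\delta_h$ are at distance at least $2^{1-h}$. Let $I$ be a level-$h$ cell containing that maximizer. Then the event
\[
E_I=\Big\{R(I)=0,\ \max_{S\setminus2I}q\ge M-s\delta_h\Big\}
\]
occurs. Use \eqref{eq:bump} and fix $q'$. The difference $\max_Iq-\max_{S\setminus2I}q$ is affine in $Z$ with slope $\delta_h/A$, and on $E_I$ it lies in $[0,s\delta_h]$. So the values of $Z$ that produce $E_I$ form a closed subset of an interval of length $As$.

If this set is nonempty, let $z_0$ be an element of least absolute value. Then
\[
\Prb(E_I\mid q')\le As\,\varphi(z_0)\le2As\,\Prb(|Z-z_0|\le1).
\]
The second inequality holds because $\varphi\ge e^{-1/2}\varphi(z_0)$ on the unit interval that extends from $z_0$ toward the origin. When $|Z-z_0|\le1$, we have $R(I)\le2\delta_h$. Hence
\[
\sum_I\Prb(E_I)\le2As\,\E[n_h(2)]\le Cs.
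\]
This proves the bound. Letting $s\to0$ for each $h$ proves uniqueness. \qed

\subsection*{Proof of Lemma~\ref{lem:skip}}

Fix $h$, and let $G$ be the event that some search lands in $\mathcal R_h$. Apply Lemma~\ref{lem:decoy} at level $h+3$. Except with probability $C\sqrt c/\delta_h\le Cc^{1/4}$, every item with gap at most $\sqrt c$ lies in $2I_h^*$. So the policy searches in $2I_h^*$ with probability at least $2/3$.

Let $J$ range over cells of level $h+3$, and let $I$ be the level-$h$ ancestor of $J$. Let $J'\subset I$ be the cell obtained by shifting $J$ four places along the first coordinate, cyclically within $I$. The map $J\mapsto J'$ is a bijection. The sets $2J$ and $2J'$ lie in $2I$ and are at distance $2^{-h-2}$ from each other. For a constant $V$ chosen below, define
\begin{align*}
B_J&=\{\theta\in J,\ \osc(I)\le V\delta_h,\ \text{the first search in $2I$ exists and lies in }2J\},\\
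B'_J&=\{\theta\in2J',\ \text{the first search in $2I$ exists and lies in }2J\}.
\end{align*}
Each $B_J'$ implies $G$, and at most $2^d$ of these events occur together.

If the policy searches in $2I_h^*$ and $G$ fails, then its first search there is at distance less than $2^{-h-4}$ from $\theta$. That search lies in $2I_{h+3}^*$. Hence
\begin{equation}\label{eq:split}
\tfrac23\le\Prb(G)+\Prb\big(\osc(I_h^*)>V\delta_h\big)+\sum_J\Prb(B_J).
\end{equation}

Average the kernels in Assumption~\ref{as:main}(ii) for $J$ and $J'$. This gives a representation
\[
q=q''+bZ\psi_J+bZ'\psi_{J'},\qquad b=\frac{\delta_{h+3}}{\sqrt2A},
\]
in which $q''$, $Z$ and $Z'$ are independent, and $Z,Z'$ are standard normal. By Lemma~\ref{lem:sample} and \eqref{eq:tail}, we can fix $V$ so that
\[
\Prb\big(\osc(I_h^*)>V\delta_h\big)\le\tfrac16,\qquad\sum_J\Prb\big(\theta\in J,\ \max\{|Z|,|Z'|\}>V\big)\le\tfrac16 .
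\]
We claim that
\begin{equation}\label{eq:swap}
\Prb\big(B_J,\ \max\{|Z|,|Z'|\}\le V\big)\le C\,\Prb(B_J').
\end{equation}
Given the claim, \eqref{eq:split} yields $\frac13\le(1+2^dC)\Prb(G)$, which proves the lemma.

To prove \eqref{eq:swap}, condition on $q''$ and on the policy's randomization. Define
\[
f(z)=\max_{S\setminus2J'}(q''+bz\psi_J),\qquad g(z')=\max_{\overline{2J'}}(q''+bz'\psi_{J'}).
\]
Both functions are nondecreasing and $b$-Lipschitz, and $M=\max\{f(Z),g(Z')\}$. Put $V'=V+V\delta_h/b$, which does not depend on $h$. Let $\mathcal M$ be the set of numbers $m$ such that
\begin{enumerate}[(a)]
\item $f(-V-1)<m$ and $g(-V)\le m\le g(V')$; and
\item when given benchmark $m$ and run on $q''$, the policy searches in $2I$, and its first search there lies in $2J$.
\end{enumerate}
Condition (b) involves only qualities outside $2I$, where $q=q''$.

Suppose the event on the left of \eqref{eq:swap} occurs and the maximizer is unique. We check that $M\in\mathcal M$. Condition (b) holds by the definition of $B_J$. Lowering $Z$ by one lowers the unique maximizer and raises no item, so $f(-V-1)\le f(Z-1)<M$. Also $g(-V)\le g(Z')\le M$. Finally, since $J'\subset I$,
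\[
g(V')\ge\max_{J'}q+b(V'-Z')\ge M-V\delta_h+b(V'-V)=M.
\]
On this event $M=\max_Jq''+bZ$. So its conditional probability is at most $\lambda(\mathcal M)/b$.

Conversely, suppose that $Z\le-V-1$, $Z'\in[-V,V']$ and $g(Z')\in\mathcal M$. Then $M=g(Z')>f(Z)$, so $\theta\in2J'$. By (b), $B_J'$ occurs. The function $g$ is $b$-Lipschitz and maps $[-V,V']$ onto a set containing $\mathcal M$. So the values $z'\in[-V,V']$ with $g(z')\in\mathcal M$ have measure at least $\lambda(\mathcal M)/b$. The conditional probability of $B_J'$ is therefore at least
\[
\Prb(Z\le-V-1)\,\varphi(V')\,\lambda(\mathcal M)/b .
\]
This proves \eqref{eq:swap}. \qed

\subsection*{Proof of Lemma~\ref{lem:enough}}

If $\eta<1$, first run $\sigma_\eta$. By \eqref{eq:upper}, it finds an item $x_0$ with $R(x_0)\le2\eta$ in at most $CK$ expected searches. If $\eta\ge1$, search any item $x_0$. In both cases $\E[R(x_0)^2]\le C\bar\eta^2$. In the second case this follows from Lemma~\ref{lem:sample} at level $0$.

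Let $h'$ be the largest level with $\delta_{h'}\ge\bar\eta e^{2\Lambda}$, or $0$ if there is none. Let $h''$ be the smallest level with $\delta_{h''}\le c/\sqrt\Lambda$. Then $0\le h''-h'\le C\Lambda$. Put $v=C_0\sqrt\Lambda$ for a large constant $C_0$.

The second phase starts with the level-$h'$ cells within $2^{1-h'}$ of $x_0$. At each level $h$ from $h'$ to $h''$, it tests the current cells. It keeps those whose representative is within $v\delta_h$ in quality of the best of them, and passes to their children. The phase is cut off if it would exceed $e^\Lambda$ searches.

Let $G$ be the event that $I_{h'}^*$ is a starting cell and that $\osc(I_h^*)\le v\delta_h$ for all $h'\le h\le h''$. The first condition is automatic if $h'=0$. Otherwise $\eta<1$, and by Lemma~\ref{lem:decoy} it fails with probability at most $C\eta/\delta_{h'}\le Ce^{-2\Lambda}$. By Lemma~\ref{lem:sample}, the second condition fails with probability at most $Ce^{-2\Lambda}$ when $C_0$ is large.

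On $G$, the cell $I_h^*$ is kept at every level reached, and every kept cell has gap at most $2v\delta_h$. So completing the phase takes at most
\[
Y=7^d+2^d\sum_{h=h'}^{h''}n_h(2v)
\]
searches. Lemma~\ref{lem:crowd} gives $\E[Y^3]^{1/3}\le C\Lambda^{1+d/(2H)}$. By Markov's inequality, $\Prb(Y>e^\Lambda)\le Ce^{-2\Lambda}$. The expected length of the second phase is at most
\[
\E[Y]+e^\Lambda\Prb(G^c)\le C\Lambda^{1+d/(2H)}.
\]

On $G\cap\{Y\le e^\Lambda\}$ the final gap is at most $v\delta_{h''}\le C_0c$. On the complement it is at most $R(x_0)$. By Cauchy--Schwarz, the complement contributes at most $C\bar\eta e^{-\Lambda}=Cc$ to the expected gap. \qed

\subsection*{Proof of Lemma~\ref{lem:needed}}

By Lemma~\ref{lem:sample}, fix $V\ge1$ such that $\Prb(\osc(I_h^*)>V\delta_h)\le1/8$ for all $h$. Let $l$ be the largest integer for which
\[
w:=A(V+1)2^{lH}\le\sqrt\Lambda/4 .
\]
For large $\Lambda$ we have $l\ge4$, $w\ge\sqrt\Lambda/8$ and $2^{ld}\ge\kappa\Lambda^{d/(2H)}$. A standard normal variable then lies in $[2w,2w+1]$ with probability at least $e^{-\Lambda/4}$.

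Fix $h$ as in the lemma. For each cell $J$ of level $h+l$, let
\[
B_J=\{R(J)\le V\delta_h,\ y\ge M-\eta/2,\ \text{no search lands in }2J\}.
\]
When $\eta=\infty$, omit the condition on $y$. We show that $\sum_J\Prb(B_J)\to0$ as $\Lambda\to\infty$, uniformly over $h$ and over policies satisfying the hypothesis.

Write $q=q'+Z\phi_J$ as in \eqref{eq:bump}. Increasing $Z$ by $w$ raises the landscape on $J$ by $(V+1)\delta_h$. By \eqref{eq:tail} at level $h+l$,
\[
\sum_J\Prb(B_J,\ |Z|>w)\le Cw^{d/H}e^{-w^2/3}\to0 .
\]

For the remaining part, first let $\eta<\infty$. Condition on $q'$ and on the policy's randomization, and write $M(z)$ for the maximum of $q'+z\phi_J$. Let $\mathcal Y$ be the set of numbers $y$ such that
\begin{enumerate}[(a)]
\item for some $|z|\le w$, the landscape $q'+z\phi_J$ has $R(J)\le V\delta_h$ and $M(z)-\eta/2\le y\le M(z)$; and
\item when given benchmark $y$ and run on $q'$, the policy stops without searching in $2J$.
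\end{enumerate}
The benchmark has conditional density at most $1/\eta$. So the conditional probability of $B_J\cap\{|Z|\le w\}$ is at most $\lambda(\mathcal Y)/\eta$.

Take $y\in\mathcal Y$, with $z$ as in (a), and take any $z'\in[2w,2w+1]$. Since $w\le z'-z\le4w$,
\[
M(z)+\delta_h\le M(z')\le M(z)+4(V+1)\delta_h .
\]
For large $\Lambda$ we have $4(V+1)\delta_h\le\eta/2$. So $y\in[M(z')-\eta,M(z')]$, and the benchmark has density $1/\eta$ at $y$ when $Z=z'$.

By (b), with this benchmark the policy sees only items outside $2J$, whose qualities are at most $M(z)$. Its final gap is therefore at least $\delta_h$, and $\theta\in2J$. Integrating over $y$ and $z'$, and then removing the conditioning,
\begin{equation}\label{eq:hide}
\Prb(B_J,\ |Z|\le w)\le e^{\Lambda/4}\,\Prb(M-z^*\ge\delta_h,\ \theta\in2J).
\end{equation}
When $\eta=\infty$, the same argument without the integration over $y$ gives \eqref{eq:hide}.

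Now sum \eqref{eq:hide} over $J$. Since $c/\delta_h\le e^{-\Lambda/2}$, Markov's inequality bounds the sum by $2^de^{-\Lambda/4}\Lambda^{1+d/(2H)}$, which tends to zero.

So for large $\Lambda$, with probability at least $1/4$ we have $U\le1/2$ and $\osc(I_h^*)\le V\delta_h$, and no $B_J$ occurs. On this event there is a search in $2J$ for each of the $2^{ld}$ cells $J\subset I_h^*$ of level $h+l$. Since $l\ge4$, at least half of these cells have $2J$ at distance at least $2^{-h-3}$ from $\theta$, and for them $2J\subset\mathcal R_h$. One search serves at most $2^d$ cells. Hence at least $2^{ld-d-1}\ge\kappa\Lambda^{d/(2H)}$ searches land in $\mathcal R_h$ on this event. \qed

\end{document}
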